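\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ricc}{\operatorname{Ric}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\abs}[1]{\left|#1\right|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Gradient Einstein-type manifolds]{On the local structure of gradient Einstein-type manifolds:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C25}

\begin{document}

\begin{abstract}
In this paper we give a short proof of a theorem of Catino, Mastrolia, Monticelli and Rigoli: a nondegenerate gradient Einstein-type manifold whose potential $f$ is proper and whose Bach tensor satisfies $B(\nabla f,\cdot)=0$ is a warped product with Einstein fibers near each regular level set of $f$. The proof rests on two pointwise identities and has no case distinctions. It needs only one compact level set and a sign condition on $B(\nabla f,\nabla f)$ near it.
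\end{abstract}

\maketitle

\section{Introduction and main results}

Several much studied classes of Riemannian metrics are defined by an equation tying the curvature to the Hessian of a function. Among them are \emph{gradient Ricci solitons} (see e.g.\ \cite{CaoChenSteady}, \cite{CaoChen}, \cite{CCCMM}), \emph{quasi-Einstein manifolds} and their generalizations (\cite{HPW}, \cite{ChenHe}, \cite{Catino}), and \emph{gradient Yamabe solitons}. Catino, Mastrolia, Monticelli and Rigoli \cite{CMMR} brought these classes under one definition. Throughout, $(M,g)$ is a smooth connected Riemannian manifold of dimension $m\geq3$, with Ricci tensor $\ricc$ and scalar curvature $S$.

\begin{defi}
$(M,g)$ is a \emph{gradient Einstein-type manifold} if
\begin{equation}\label{ETS}
\alpha\ricc+\beta\hess(f)+\mu\,df\otimes df=(\rho S+\lambda)g
\end{equation}
for functions $f,\lambda\in C^\infty(M)$ and real constants $\alpha,\beta,\mu,\rho$ with $(\alpha,\beta,\mu)\neq(0,0,0)$. It is \emph{nondegenerate} if $\beta\neq0$ and $\beta^2\neq(m-2)\alpha\mu$.
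\end{defi}

Let $B$ be the Bach tensor. Our purpose is to give a simple proof of the main result of \cite{CMMR}.

\begin{theorem}[{\cite[Theorem 1.2]{CMMR}}]\label{Main}
Suppose that $(M,g)$ is a complete, noncompact, nondegenerate gradient Einstein-type manifold, $m\geq3$, with $f$ proper and $B(\nabla f,\cdot)=0$. Then near every regular level set of $f$ the metric is locally a warped product whose $(m-1)$-dimensional fibers are Einstein.
\end{theorem}

Here \emph{Einstein} means that the Ricci tensor is a constant multiple of the metric, so for $m=3$ the fibers have constant Gauss curvature. We deduce Theorem \ref{Main} from the following statement, whose hypotheses are weaker.

\begin{theorem}\label{Local}
Let $(M,g)$ be a nondegenerate gradient Einstein-type manifold, $m\geq3$, not necessarily complete. Let $\Sigma$ be a compact connected component of a level set of $f$, with $\nabla f\neq0$ on $\Sigma$, and assume that
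\begin{equation}\label{sign}
\big[\beta^2-(m-2)\alpha\mu\big]\,B(\nabla f,\nabla f)\geq0\quad\text{near }\Sigma.
\end{equation}
Then the induced metric $g^\Sigma$ is Einstein, and on a neighbourhood $I\times\Sigma$ of $\Sigma$, with $I$ an interval,
\[
g=dr^2+w(r)^2g^\Sigma,\qquad f=f(r).
\]
\end{theorem}

In dimension four this gives the local statement of \cite[Corollary 1.3]{CMMR}.

\begin{cor}\label{Four}
If $m=4$ in Theorem \ref{Local}, then $g^\Sigma$ has constant curvature and $g$ is locally conformally flat near $\Sigma$.
\end{cor}

The proof in \cite{CMMR} follows the scheme devised by Cao and Chen for Ricci solitons \cite{CaoChenSteady}, \cite{CaoChen}, which is also used in \cite{CCCMM}, \cite{ChenHe}, \cite{QingYuan} and \cite{YCH}. In its first part one defines a three tensor $D$, derives two integrability conditions, and integrates by parts to get $D=0$. The second part is the longer one. One computes $\abs{D}^2$ in terms of the second fundamental form of the level sets and applies the Codazzi equation. One then differentiates a formula for $\nabla S$ to see that $S$ and $\lambda$ are constant on the level sets, proves that the Cotton tensor and the radial Weyl curvature vanish, and concludes with the Gauss equation. In \cite{CMMR} this second part assumes $\alpha\neq0$, and the warped product for $\alpha=0$ comes from a separate theorem; see also \cite{Maeta} for that case. Catino \cite{Catino} has a different argument, based on a conformal change and the theory of Codazzi tensors (compare \cite{Horacio}), but it takes the vanishing of the Cotton tensor and of the radial Weyl curvature as hypotheses.

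We keep the integration by parts, which is the idea of Cao and Chen. Our tensor $Q$ is a multiple of $D$, and our vector field $Y$ is, up to a factor, one used in \cite{CMMR}. We need only the first integrability condition, and we replace the whole second part by two observations.
\begin{enumerate}
\item The terms of the integrability condition that contain the metric are usually eliminated by taking a trace. We leave them as they come, because they carry the derivative of the right-hand side of the equation. Three components of $Q=0$ then show that this right-hand side and $\abs{\nabla f}$ are constant on the level sets, and that the Schouten tensor has one tangential and one normal eigenvalue.
\item The identity that gives $Q=0$ also gives $\diver Y=0$. This says that the normal eigenvalue is harmonic on each compact level set, and so it is constant there.
\end{enumerate}
The warped product follows by integrating an ordinary differential equation. That its fiber is Einstein is read off from the Ricci tensor, as in \cite[Theorem 7.9]{HPW}. The cases $\alpha=0$ and $m=3$ need no separate treatment.

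Section \ref{sec2} lists the textbook formulas we use; besides these and the divergence theorem, no outside result enters the proof of Theorems \ref{Main} and \ref{Local}. The two identities are proved in Sections \ref{sec3} and \ref{sec4}. Section \ref{sec5} carries out the two observations above, and Section \ref{sec6} concludes.

\section{Definitions and notation}\label{sec2}

We compute in local orthonormal frames and sum over repeated indices $1\leq i,j,k,t\leq m$. Indices after a comma, or attached to a function, denote covariant derivatives. The sign of the curvature is such that $R_{ij}=R_{itjt}$, and the Ricci identity for a function $u$ reads
\begin{equation}\label{RicciId}
u_{ijk}-u_{ikj}=u_tR_{tijk}.
\end{equation}
The \emph{Schouten tensor} is $P=\frac1{m-2}\big(\ricc-\frac{S}{2(m-1)}g\big)$, so that
\begin{equation}\label{RicP}
\ricc=(m-2)P+(\tr P)g.
\end{equation}
The \emph{Weyl}, \emph{Cotton} and \emph{Bach tensors} are defined by
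\begin{gather}
R_{tijk}=W_{tijk}+P_{tj}\delta_{ik}-P_{tk}\delta_{ij}+P_{ik}\delta_{tj}-P_{ij}\delta_{tk},\label{Weyl}\\
C_{ijk}=P_{ij,k}-P_{ik,j},\qquad B_{ij}=C_{jik,k}+P_{kt}W_{ikjt}.\label{Bach}
\end{gather}
The Schouten and Cotton tensors of \cite{CMMR} are $m-2$ times ours, and the Bach tensor is the same, also for $m=3$. The tensor $W$ has the symmetries of the curvature tensor, $C_{ijk}=-C_{ikj}$, and all traces of $W$ and $C$ vanish.

Finally, if $g=dr^2+w(r)^2g^\Sigma$ with $w(0)=1$, then on $\Sigma=\{r=0\}$ we have (see \cite[Proposition 9.106]{Besse})
\begin{equation}\label{WarpedRic}
\ricc^\Sigma=\ricc|_{T\Sigma}+\big[w''(0)+(m-2)w'(0)^2\big]g^\Sigma.
\end{equation}

\section{The tensor $Q$ and the integrability condition}\label{sec3}

From now on $(M,g)$ is a nondegenerate gradient Einstein-type manifold. We first remove the term $df\otimes df$ by the usual exponential substitution. Set
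\[
u=\int_0^fe^{\mu s/\beta}\,ds,\qquad h=(m-2)\frac\alpha\beta\,e^{\mu f/\beta},\qquad \kappa=1-\frac{(m-2)\alpha\mu}{\beta^2}.
\]
Nondegeneracy says that $\kappa\neq0$. We have $du=e^{\mu f/\beta}df$ and $\hess(u)=e^{\mu f/\beta}\big(\hess(f)+\frac\mu\beta\,df\otimes df\big)$. Multiplying \eqref{ETS} by $e^{\mu f/\beta}/\beta$ and using \eqref{RicP}, we obtain
\begin{equation}\label{Eq}
\hess(u)+hP=\psi g,\qquad dh=(1-\kappa)\,du,
\end{equation}
for some $\psi\in C^\infty(M)$. The functions $u$ and $f$ have the same level sets and critical points, and \eqref{sign} becomes
\begin{equation}\label{signu}
\kappa\,B(\nabla u,\nabla u)\geq0\quad\text{near }\Sigma.
\end{equation}
Define
\[
Q_{ijk}=hC_{ijk}+u_tW_{tijk}.
\]
Like $C$, this tensor is skew-symmetric in $j,k$ and all its traces vanish.

\begin{lemma}\label{LemQ}
With $\omega_k=\psi_k+u_tP_{tk}$,
\begin{equation}\label{IdQ}
Q_{ijk}=\kappa\,(P_{ij}u_k-P_{ik}u_j)+\delta_{ij}\omega_k-\delta_{ik}\omega_j.
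\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{Eq} gives $u_{ijk}+hP_{ij,k}+(1-\kappa)P_{ij}u_k=\delta_{ij}\psi_k$. Exchange $j$ and $k$, subtract, and use \eqref{RicciId}:
\[
u_tR_{tijk}+hC_{ijk}+(1-\kappa)(P_{ij}u_k-P_{ik}u_j)=\delta_{ij}\psi_k-\delta_{ik}\psi_j.
\]
By \eqref{Weyl},
\[
u_tR_{tijk}=u_tW_{tijk}-(P_{ij}u_k-P_{ik}u_j)-(\delta_{ij}u_tP_{tk}-\delta_{ik}u_tP_{tj}).
\]
Substituting this in the previous line gives \eqref{IdQ}.
\end{proof}

\section{Vanishing of the tensor $Q$}\label{sec4}

Let $Y$ be the vector field with components $Y_k=C_{ijk}u_iu_j$. It is orthogonal to $\nabla u$, because $C$ is skew-symmetric in $j,k$.

\begin{lemma}\label{LemY}
On $M$ we have
\begin{equation}\label{IdY}
\diver Y=B(\nabla u,\nabla u)+\frac1{2\kappa}\abs{Q}^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $C_{ijk}u_{jk}=0$,
\[
\diver Y=C_{ijk,k}u_iu_j+C_{ijk}u_{ik}u_j.
\]
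By \eqref{Bach} and the symmetries of $W$, the first term equals $B(\nabla u,\nabla u)+u_tW_{tijk}P_{ij}u_k$. By \eqref{Eq}, and since $C$ is trace-free, the second equals $-hC_{ijk}P_{ik}u_j=hC_{ijk}P_{ij}u_k$. Hence
\[
\diver Y=B(\nabla u,\nabla u)+Q_{ijk}P_{ij}u_k.
\]
Contracting \eqref{IdQ} with $Q_{ijk}$, which is trace-free and skew-symmetric in $j,k$, gives $\abs{Q}^2=2\kappa\,Q_{ijk}P_{ij}u_k$.
\end{proof}

Now let $\Sigma$ be as in Theorem \ref{Local}, and let $c$ be the value of $u$ on $\Sigma$. For small $\varepsilon>0$, the flow of $\nabla u/\abs{\nabla u}^2$ identifies a neighbourhood $U$ of $\Sigma$ with $[c-\varepsilon,c+\varepsilon]\times\Sigma$, the first coordinate being $u$. We take $\varepsilon$ so small that \eqref{signu} holds on $U$. The set $U$ is compact and $\nabla u$ is normal to its boundary, so the divergence theorem gives
\begin{equation}\label{Stokes}
\int_U\diver Z=0\quad\text{for every vector field $Z$ on $U$ orthogonal to $\nabla u$.}
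\end{equation}

\begin{proposition}\label{PropVanish}
On $U$ we have $Q=0$ and $\diver Y=0$.
\end{proposition}

\begin{proof}
By \eqref{IdY} and \eqref{signu}, $\kappa\diver Y\geq\frac12\abs{Q}^2\geq0$ on $U$. By \eqref{Stokes}, $\kappa\diver Y$ has zero integral.
\end{proof}

\section{$Q$ and the geometry of the level sets}\label{sec5}

On $U$ we use frames with $e_m=\nabla u/\abs{\nabla u}$, and we let $1\leq a,b\leq m-1$. Thus $u_a=0$ and $u_m=\abs{\nabla u}$. The level sets of $u$ in $U$ are connected, so a function $\varphi$ on $U$ depends only on $u$ exactly when $\varphi_a=0$ for all $a$.

\begin{proposition}\label{PropLevel}
On $U$ we have $P_{ab}=p\,\delta_{ab}$, $P_{ma}=0$ and $P_{mm}=q$, where $p$ and $q$ depend only on $u$. The functions $\abs{\nabla u}$ and $\psi$ also depend only on $u$.
\end{proposition}

\begin{proof}
We write out three components of \eqref{IdQ}, with $Q=0$ and no summation. The first one is available because $m\geq3$.
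\[
\begin{array}{ll}
(i,j,k)=(b,b,a),\ b\neq a:\quad&\omega_a=0;\\[2pt]
(i,j,k)=(m,a,m):&\kappa\abs{\nabla u}P_{ma}=\omega_a;\\[2pt]
(i,j,k)=(a,b,m):&\kappa\abs{\nabla u}P_{ab}=-\omega_m\delta_{ab}.
\end{array}
\]
Hence $P_{ma}=0$ and $P_{ab}=p\,\delta_{ab}$ for some function $p$. Put $q=P_{mm}$. By the definition of $\omega$ we get $\psi_a=\omega_a=0$. By \eqref{Eq} we get $u_{ma}=0$, so $(\abs{\nabla u}^2)_a=0$. Thus $\psi$ and $\abs{\nabla u}$ depend only on $u$. Then $\omega_m=\abs{\nabla u}(\psi'(u)+q)$, and the third component becomes
\begin{equation}\label{pq}
\kappa p+q+\psi'(u)=0.
\end{equation}

It remains to show that $q_a=0$. Since $u_{ma}=0$, we have $\nabla_{e_m}e_m=0$. Differentiating $P=p\,g+(q-p)\,e_m^\flat\otimes e_m^\flat$ therefore gives $P_{mm,a}=q_a$ and $P_{ma,m}=0$. It follows that
\[
Y_a=\abs{\nabla u}^2C_{mma}=\abs{\nabla u}^2q_a,\qquad Y_m=0.
\]
Apply \eqref{Stokes} to $Z=qY$. As $\diver Y=0$,
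\[
0=\int_UY(q)=\int_U\abs{\nabla u}^2\sum_aq_a^2.
\]
So $q$ depends only on $u$, and by \eqref{pq} so does $p$.
\end{proof}

\section{Proof of the main theorems and some applications}\label{sec6}

\begin{proof}[Proof of Theorem \ref{Local}]
On $U=[c-\varepsilon,c+\varepsilon]\times\Sigma$ we have $\partial_u=\nabla u/\abs{\nabla u}^2$. Hence $g=\abs{\nabla u}^{-2}du^2+g_u$, where $g_u$ is the metric induced on the level sets. By \eqref{Eq} and Proposition \ref{PropLevel},
\[
\partial_ug_u=\frac{2}{\abs{\nabla u}^2}\hess(u)\big|_{(\nabla u)^\perp}=\frac{2(\psi-hp)}{\abs{\nabla u}^2}\,g_u,
\]
and the coefficient of $g_u$ depends only on $u$. Therefore $g_u=w^2g^\Sigma$, where $w$ is a positive function of $u$ equal to $1$ on $\Sigma$. Define $r=r(u)$ by $dr=du/\abs{\nabla u}$ and $r(c)=0$. Then $g=dr^2+w(r)^2g^\Sigma$ and $f=f(r)$.

By \eqref{RicP} and Proposition \ref{PropLevel}, $R_{ab}=\big[(2m-3)p+q\big]\delta_{ab}$, and this coefficient is constant on $\Sigma$. By \eqref{WarpedRic}, $\ricc^\Sigma$ is a constant multiple of $g^\Sigma$.
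\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Since $f$ is proper, a regular level set has finitely many components and each of them is compact. Since $B(\nabla f,\nabla f)=0$, Theorem \ref{Local} applies to each component.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Four}]
A three-dimensional Einstein metric has constant curvature. With $ds=dr/w$ we have $g=w^2(ds^2+g^\Sigma)$, and the product of an interval with a space of constant curvature is locally conformally flat.
\end{proof}

\begin{rem}
The argument uses only \eqref{Eq} and \eqref{signu}, with $\kappa\neq0$, and it never divides by $h$. It therefore applies also when $\hess(u)-(u+u_0)\ricc$ is a pointwise multiple of $g$ for some constant $u_0$. In that case $h=-(m-2)(u+u_0)$ and $\kappa=m-1$. Vacuum static spaces and the critical point equations of the total scalar curvature and volume functionals are of this form. So the conclusion of Theorem \ref{Local} holds for them around every compact regular level set of $u$ near which $B(\nabla u,\nabla u)\geq0$. Bach-flat metrics of these kinds were studied with the method of Cao and Chen in \cite{QingYuan} and \cite{BDR}.
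\end{rem}

\end{document}
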